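\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\hess}{Hess}
\DeclareMathOperator{\dv}{div}
\newcommand{\DD}{\Delta_X^{\parallel}}

\begin{document}

\title[Almost Splitting From a Two-Point Maximum Principle]
{Bakry-\'Emery Almost Splitting From a Two-Point Maximum Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A short proof is given of the almost splitting theorem of Galloway, Khuri, and Woolgar for generalized $m$-Bakry-\'Emery Ricci curvature, which contains the theorem of Cheeger and Colding. The proof minimizes one explicit function of two points, and curvature enters only through the second variation of arclength. It uses no harmonic functions, Bochner formula, gradient estimate, volume comparison, or segment inequality. As a consequence, the bounds on the vector field and its divergence are removed from the hypotheses. The applications of almost splitting to fundamental groups and black hole horizons are also recovered.
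\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

How much analysis is needed to show that a manifold of almost nonnegative curvature, which almost contains a line, is almost a product? One reason to ask comes from general relativity. For a Riemannian manifold $(M,g)$ of dimension $n$, a smooth vector field or 1-form $X$, and a number $m>0$, the generalized $m$-Bakry-\'Emery Ricci tensor and the drift Laplacian are
\[
\Ric_X^m=\Ric+\frac12\mathcal{L}_Xg-\frac1m X\otimes X,
\qquad\quad \Delta_X=\Delta-\nabla_X .
\]
On a cross-section $\mathcal{H}^n$, $n\ge2$, of a Killing horizon in a stationary vacuum spacetime, the Einstein equations take the form
\begin{equation}\label{horizon}
\Ric_X^2=\frac2n\Lambda g+2\kappa\chi .
\end{equation}
Here $\Lambda$ is the cosmological constant, $\kappa$ is the surface gravity, $\chi$ is the transverse null second fundamental form, and $X$ is in general neither small nor a gradient; see \cite[Section 1]{GKW}. When $\kappa=0$ and $\Lambda\geq0$, the splitting theorem of Khuri, Woolgar, and Wylie \cite{KWW} restricts the topology of $\mathcal H$. Galloway, Khuri, and Woolgar \cite{GKW} treated small $\kappa$, and obtained the following statement under an additional bound for $|\nabla\dv X|$.

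\begin{theorem}\label{thm:horizon}
Let $\mathcal H$ be a compact connected horizon cross-section with $\Lambda\ge0$, $\diam\mathcal H\le\mathcal D$, $\Vol\mathcal H\ge\mathcal V>0$, and $|X|\le\mathcal C$. There is $\delta_1(n,\mathcal C,\mathcal D,\mathcal V)>0$ such that if $\kappa\chi\ge-\delta_1g$, then $\pi_1(\mathcal H)$ has an abelian subgroup of finite index. In this case $\mathcal H$ is not a connected sum of two manifolds with nontrivial fundamental groups, unless both groups are $\mathbb Z_2$.
\end{theorem}

The main theorem of \cite{GKW}, on which this rests, is an almost splitting theorem. For $X=0$ it is due to Cheeger and Colding \cite{CC}. Their argument starts from the Abresch-Gromoll inequality \cite{AG} and replaces distance functions by harmonic functions. It bounds the Hessians in $L^2$ using the Bochner formula and a cut-off function obtained from the Cheng-Yau estimate, and transfers these bounds to geodesics with the segment inequality. This scheme was adapted to gradient fields by Jaramillo \cite{Jaramillo} and Wang and Zhu \cite{WZ}, to small fields by Zhang and Zhu \cite{ZZ}, and to bounded fields of bounded divergence in \cite{GKW}. A variant due to Xu \cite{Xu} also relies on integral estimates. For gradient fields and finite $m$ one may instead combine compactness with Gigli's nonsmooth splitting theorem \cite{Gigli}, whose proof uses optimal transport, heat flow, and Sobolev calculus on metric measure spaces.

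Our purpose is to give a proof that needs none of these tools. Manifolds are connected and without boundary throughout.

\begin{theorem}[Almost Splitting]\label{thm:main}
Let $(M,g)$ be a complete Riemannian manifold of dimension $n$, and let $X$ be any smooth vector field. Let $m,r,\epsilon,L>0$ and $\delta\ge0$. Suppose that
\begin{equation}\label{curv}
\Ric_X^m\ge-(n-1)\delta g,
\end{equation}
and that $p,q_\pm\in M$ satisfy
\begin{equation}\label{line}
d(q_\pm,p)>L,\qquad\quad d(q_-,p)+d(q_+,p)-d(q_-,q_+)<\epsilon .
\end{equation}
Then for some length space $N$ and some ball $B_{r/4}(0,x)$ in the metric product $\mathbb R\times N$,
\[
d_{GH}\big(B_{r/4}(p),B_{r/4}(0,x)\big)\le\Upsilon(\epsilon,\delta,L^{-1}\,|\,n,m,r),
\]
where $\Upsilon\to0$ as $\epsilon,\delta,L^{-1}\to0$ with $n,m,r$ fixed.
\end{theorem}

This is \cite[Theorem 1.2]{GKW} without the hypothesis $|X|+|\dv X|\le\mathcal C$. The idea is to let the excess function depend on two points, and to use its logarithm as a penalty in a minimization problem on $M\times M$. The first and second derivative tests at the minimum give a one-sided law of cosines. Adding this inequality to its mirror image yields both the excess estimate and the Pythagorean theorem. Apart from the variation formulas for arclength, the proof quotes only the Arzel\`a-Ascoli theorem and the basic facts on Gromov-Hausdorff convergence recalled in Section \ref{sec2}.

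Several of the ingredients are borrowed. Support functions are due to Calabi \cite{Calabi}, and the use of the maximum principle on the excess is due to Abresch and Gromoll \cite{AG}. Doubling variables with a penalty is the standard method for viscosity solutions \cite{CIL}. Moving both ends of a geodesic along a parallel frame is familiar from couplings of Brownian motions \cite{Kendall} and from two-point maximum principles \cite{AC}. Closest in spirit is the theorem of Mondino and Semola \cite{MS} that the Hopf-Lax semigroup propagates upper bounds for the Laplacian. What appears to be new, even for $X=0$, is the test function \eqref{Phi} and the resulting proof of almost splitting.

Theorem \ref{thm:horizon} follows from the next result, which is \cite[Theorem 1.3]{GKW} without the bound on $|\nabla\dv X|$. For $X=0$ it is due to Yun \cite{Yun}, following Wei \cite{Wei}.

\begin{theorem}\label{thm:abelian}
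There is $\delta_0(n,m,\mathcal C,\mathcal D,\mathcal V)>0$ with the following property. If a compact manifold satisfies \eqref{curv} with $\delta\le\delta_0$, as well as $\diam M\le\mathcal D$, $\Vol M\ge\mathcal V>0$, and $|X|\le\mathcal C$, then $\pi_1(M)$ has an abelian subgroup of finite index.
\end{theorem}

Section \ref{sec2} contains two comparison lemmas, Section \ref{sec3} the law of cosines, and Section \ref{sec4} the end of the proof of Theorem \ref{thm:main}. The rest of the paper is not needed for that theorem. Section \ref{sec5} derives Theorems \ref{thm:horizon} and \ref{thm:abelian}, and the appendix recovers an integral estimate that supplements the splitting in \cite{GKW}.

\section{Comparison Geometry}\label{sec2}

In this section and the next, $M$ is complete and satisfies \eqref{curv}. We write $\nu=n+m$. An \emph{upper support function} for $f$ at a point is a smooth function, defined nearby, which is at least $f$ and agrees with $f$ at that point.

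\subsection{Second variation}

Let $x\ne y$, and choose a minimizing unit speed geodesic $\gamma$ from $x$ to $y$. Identify the tangent spaces along $\gamma$ by parallel transport, write $T=\gamma'$, and let $e_1,\dots,e_n$ be an orthonormal basis. For a function $F$ that is smooth near $(x,y)\in M\times M$, define at this point
\begin{align*}
DF&=\nabla_xF+\nabla_yF,\\
\DD F&=\sum_{j=1}^n\frac{d^2}{dt^2}\Big|_{t=0}F(\exp_xte_j,\exp_yte_j)
-\langle X(x),\nabla_xF\rangle-\langle X(y),\nabla_yF\rangle .
\end{align*}
On functions of $x$ alone, or of $y$ alone, these operators are $\nabla$ and $\Delta_X$. They satisfy
\begin{align*}
\DD(FG)&=F\DD G+G\DD F+2\langle DF,DG\rangle,\\
\DD\psi(F)&=\psi'(F)\DD F+\psi''(F)|DF|^2 .
\end{align*}
At a local minimum of $F$ we have $\nabla_xF=\nabla_yF=0$ and $\DD F\ge0$, regardless of the size of $X$.

The following estimates are standard; for (ii), see also \cite{BQ,KWW}.

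\begin{lemma}\label{lem:support}
\begin{itemize}
\item[(i)] The distance $d$ has an upper support function $\ell$ at $(x,y)$ with $\nabla_x\ell=-T$, $\nabla_y\ell=T$, and $\DD\ell\le\nu\delta\, d(x,y)$. In particular $D\ell=0$.
\item[(ii)] If $0<s\le d(q,y)$, then $d(q,\cdot)$ has an upper support function $\rho$ at $y$ such that $|\nabla\rho|=1$ and $\Delta_X\rho\le(\nu-1)/s+\nu\delta s$ at $y$.
\item[(iii)] For all $q,y\in M$, the function $d(q,\cdot)^2$ has an upper support function $f$ at $y$ such that $|\nabla f|=2d(q,y)$ and $\Delta_Xf\le2\nu\big(1+\delta d(q,y)^2\big)$ at $y$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $s=d(x,y)$. For small vectors $V_0,V_1$, let $\ell(\exp_xV_0,\exp_yV_1)$ be the length of the curve
\[
t\longmapsto\exp_{\gamma(t)}\big((1-t/s)V_0+(t/s)V_1\big),\qquad 0\le t\le s.
\]
This is an upper support function for $d$, and the first variation formula gives its gradients.

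Let $\xi=\langle X,T\rangle$, so that \eqref{curv} gives $-\Ric(T,T)\le(n-1)\delta+\xi'-\xi^2/m$. For a function $\varphi$ on $[0,s]$, consider the variations of $\gamma$ obtained by exponentiating the fields $\varphi e_j$. The sum of their second variations of length is
\[
I(\varphi)=\int_0^s\big[(n-1)\varphi'^2-\varphi^2\Ric(T,T)\big]dt .
\]
Integrating by parts and completing the square, we find
\begin{equation}\label{index}
\begin{split}
I(\varphi)-\big[\varphi^2\xi\big]_0^s
&\le\int_0^s\Big[(n-1)(\varphi'^2+\delta\varphi^2)-2\varphi\varphi'\xi-\frac{\varphi^2\xi^2}{m}\Big]dt\\
&\le\int_0^s\big[(\nu-1)\varphi'^2+\nu\delta\varphi^2\big]dt .
\end{split}
\end{equation}
For $\varphi=1$ the left side is $\DD\ell$, which proves (i). For $\varphi=t/s$ it is the drift Laplacian of $\ell(x,\cdot)$ at $y$. To obtain (ii), take $x$ at distance $s$ from $y$ on a minimizing geodesic from $q$ to $y$, and set $\rho=d(q,x)+\ell(x,\cdot)$. For (iii), take $f=\rho^2$ with $s=d(q,y)$ if $y\ne q$. If $y=q$, then $d(q,\cdot)^2$ is itself smooth near $y$, with drift Laplacian $2n$ at $y$.
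\end{proof}

\subsection{Precompactness}

Precompactness is usually derived from volume comparison; see \cite{BQ,Ketterer} for nongradient fields. It also follows directly from the maximum principle.

\begin{lemma}\label{lem:packing}
Let $\delta\le1$. If $z_1,\dots,z_k\in B_r(p)$ have mutual distances at least $2a>0$, then $k\le C(\nu,r,a)$.
\end{lemma}

\begin{proof}
Let $d_j=d(z_j,\cdot)$ and $\lambda=\nu+(\nu+1)/a^2$. By Lemma \ref{lem:support}(iii), in the sense of lower support functions,
\begin{equation}\label{gauss}
\Delta_Xe^{-\lambda d_j^2/2}\ge\lambda\Big[(\nu+1)\frac{d_j^2}{a^2}-\nu\Big]e^{-\lambda d_j^2/2}.
\end{equation}
The positive function $\sum_je^{-\lambda d_j^2/2}$ tends to zero at infinity, so it has a maximum point. There the right sides of \eqref{gauss} have nonpositive sum. The bracket is always at least $-\nu$, and it is at least $1$ if $d_j\ge a$. Hence one of the $d_j$ is less than $a$. All the others then lie in $[a,2r+a]$, and therefore $(k-1)e^{-\lambda(2r+a)^2/2}\le\nu$.
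\end{proof}

By Gromov's precompactness criterion, a sequence of complete pointed length spaces with such uniform packing bounds has a subsequence that converges in the pointed Gromov-Hausdorff sense. The limit is a proper geodesic space, and the balls of each fixed radius about the base points converge \cite[Section 8.1]{BBI}.

\section{A Two-Point Abresch-Gromoll Inequality}\label{sec3}

Let $\rho_\pm=d(q_\pm,\cdot)$, and define the \emph{two-point excess}
\[
E(x,y)=\rho_-(x)+d(x,y)+\rho_+(y)-d(q_-,q_+)\ge0 .
\]
It is small when $q_-,x,y,q_+$ are almost aligned in this order, and $E(x,x)$ is the usual excess.

To see what should be proved, consider a product $\mathbb R\times N$ with first coordinate $b$. If $y$ is obtained from $x$ by increasing $b$ by $\ell$, then for every $z$,
\[
d(z,y)^2=d(z,x)^2+2\ell\big(b(x)-b(z)\big)+\ell^2 .
\]
We establish one half of this law of cosines, with $\rho_-$ in the role of $b$.

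\begin{proposition}\label{prop:cosine}
Given $r>0$ and $\theta\in(0,1)$, there is $\tau=\tau(n,m,r,\theta)>0$ with the following property. Suppose that $\delta\le\tau^2$ and $\rho_\pm(p)\ge2/\tau$. If $x_0,y_0,z\in B_r(p)$ and $E(x_0,y_0)\le\tau$, then with $\ell_0=d(x_0,y_0)$,
\[
d(z,y_0)\le\Big[d(z,x_0)^2+2\ell_0\big(\rho_-(x_0)-\rho_-(z)\big)+(1+\theta)\ell_0^2\Big]^{1/2}+4\theta .
\]
\end{proposition}

\begin{proof}
We will first choose $\eta\in(0,\theta)$ and then $\tau\in(0,1)$. The letter $C$ denotes positive constants that depend only on $n,m,r,\theta$, and not on $\eta$ or $\tau$. For $(x,y)\in M\times M$ put
\[
u=d(z,x),\qquad v=d(y_0,y),\qquad \ell=d(x,y),\qquad \beta=\rho_-(x)-\rho_-(z),
\]
\[
R=\sqrt{u^2+2\ell\beta+(1+\theta)\ell^2},\qquad\quad H=\sqrt{v^2+\theta^2}.
\]
Since $|\beta|\le u$, we have $R^2\ge(u-\ell)^2+\theta\ell^2$. Thus $R+H$ is proper, and
\begin{equation}\label{Phi}
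\Phi=R+H+\eta\log\Big(1+\frac E\tau\Big)
\end{equation}
attains its minimum at some $(x,y)$. From now on all quantities are evaluated at this point, unless indicated otherwise. The three terms of $\Phi$ are nonnegative, and
\begin{equation}\label{min}
\Phi\le\Phi(x_0,y_0)\le R(x_0,y_0)+2\theta\le C .
\end{equation}
It suffices to show that $\ell\le\theta$, because then
\[
d(z,y_0)\le u+\ell+v\le R+2\ell+H\le R(x_0,y_0)+4\theta .
\]
Suppose therefore that $\ell>\theta$. We will derive conflicting bounds for $|DR|$.

\smallskip
\emph{Step 1: reduction to smooth functions.}
By \eqref{min}, the quantities $R,H,u,v,\ell,|\beta|$ are at most $C$. Also $R\ge\theta^{3/2}$ and $H\ge\theta$. In particular $x,y\in B_C(p)$, so that $\rho_-(x),\rho_+(y)\ge1/\tau$ when $\tau$ is small. Let $K=\eta/(\tau+E)$ be the derivative of the last term of $\Phi$ with respect to $E$. Again by \eqref{min},
\begin{equation}\label{K}
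\frac{\eta\, e^{-C/\eta}}{\tau}\le K\le\frac1\tau .
\end{equation}
Once $\eta$ is fixed, we can thus make $K$ as large as we like by taking $\tau$ small.

Regard $\Phi$ as a function of the five quantities $u^2$, $v^2$, $\rho_-(x)$, $\rho_+(y)$, $\ell$. It is smooth near their present values, with respective partial derivatives
\[
\frac1{2R},\qquad\frac1{2H},\qquad K+\frac\ell R,\qquad K,\qquad K+\frac\sigma R,
\]
where $\sigma=\beta+(1+\theta)\ell$. For large $K$ these are all positive. Replacing the five quantities by upper support functions therefore does not decrease $\Phi$ near $(x,y)$, and does not change its value at $(x,y)$. So the resulting smooth function still has a local minimum there. We use the support functions of Lemma \ref{lem:support}, with $s=1/\tau$ for $\rho_\pm$, and keep the same notation. Then
\begin{equation}\label{bounds}
\Delta_Xu^2\le C,\qquad\Delta_Xv^2\le C,\qquad\Delta_X\rho_\pm\le C\tau,\qquad\DD\ell\le C\tau .
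\end{equation}

\smallskip
\emph{Step 2: the second derivative test.}
Since $D\ell=0$, the product and chain rules give
\begin{align*}
0\le\DD\Phi={}&\frac{\Delta_Xu^2}{2R}+\frac{\Delta_Xv^2}{2H}
+\Big(K+\frac\ell R\Big)\Delta_X\rho_-+K\Delta_X\rho_+\\
&+\Big(K+\frac\sigma R\Big)\DD\ell
-\frac{|DR|^2}R-\frac{|DH|^2}H-\frac{|K\,DE|^2}\eta .
\end{align*}
Each of the first five terms is at most $C$, by \eqref{bounds} and $K\tau\le1$. Hence $|K\,DE|^2\le C\eta$. Moreover $DR+DH+K\,DE=D\Phi=0$, and $|DH|=v/H\le1$. It follows that
\begin{equation}\label{upper}
|DR|^2\le1+C\sqrt\eta .
\end{equation}

\smallskip
\emph{Step 3: the first derivative test in $x$.}
Let $W=\frac12\nabla u^2$ and $A=\nabla\rho_-$, so that $|W|=u$ and $|A|=|T|=1$. The equation $R\,\nabla_x\Phi=0$ reads
\[
W+\ell A-\sigma T+KR\,(A-T)=0 .
\]
With $k=KR+\ell$, this is $W+kA=(k+\beta+\theta\ell)T$. Taking squared norms gives
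\[
u^2+2k\langle W,A\rangle+k^2\ge k^2+2k(\beta+\theta\ell),
\]
that is, $\langle W,A\rangle\ge\beta+\theta\ell-u^2/(2k)$. Since $D\ell=0$ we have $R\,DR=W+\ell A$, and so
\begin{equation}\label{lower}
R^2|DR|^2=u^2+2\ell\langle W,A\rangle+\ell^2\ge R^2+\theta\ell^2-\frac{\ell u^2}{k}.
\end{equation}

Together, \eqref{upper} and \eqref{lower} yield
\[
\theta^3<\theta\ell^2\le C\sqrt\eta+\frac CK .
\]
Choose $\eta$ so that $C\sqrt\eta<\theta^3/2$. Then use \eqref{K} to choose $\tau$ so small that Step 1 applies and $C/K<\theta^3/2$. This gives a contradiction.
\end{proof}

\section{The Splitting of Limits and Almost Splitting}\label{sec4}

Let $b_\pm=\rho_\pm-\rho_\pm(p)$ be the approximate Busemann functions. The remainder of the proof is metric geometry.

\begin{proposition}\label{prop:limit}
Let $(M_i,g_i,X_i,p_i,q^i_\pm)$ satisfy the hypotheses of Theorem \ref{thm:main}, with $n,m$ fixed and $\epsilon_i,\delta_i,L_i^{-1}\to0$. Along a subsequence, $(M_i,p_i)$ converges to a product $(\mathbb R\times N,(0,p))$ with $N$ a length space, and $b^i_-$ and $-b^i_+$ converge locally uniformly to the first coordinate.
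\end{proposition}

\begin{proof}
By Lemma \ref{lem:packing} and the Arzel\`a-Ascoli theorem, we may assume that $(M_i,p_i)$ converges to a proper geodesic space $(Y,p)$, and that the 1-Lipschitz functions $b^i_\pm$ converge to functions $b_\pm$ on $Y$. By \eqref{line}, the two-point excesses converge to
\[
E(x,y)=b_-(x)+d(x,y)+b_+(y)\ge0 .
\]
Following minimizing geodesics toward $q^i_\pm$ and passing to the limit, we find for each $x\in Y$ and $t\ge0$ points $x_t^\pm$ with
\begin{equation}\label{rays}
d(x,x_t^\pm)=t,\qquad\quad b_\pm(x_t^\pm)=b_\pm(x)-t .
\end{equation}

Suppose that $E(x,y)=0$, put $\ell=d(x,y)$, and let $z\in Y$. Apply Proposition \ref{prop:cosine} to points converging to $x,y,z$. Let $i\to\infty$, and then let $\theta\to0$. Do the same with $(q_-,x)$ and $(q_+,y)$ interchanged. The results are
\begin{equation}\label{pair}
\begin{split}
d(z,y)^2&\le d(z,x)^2+2\ell\big(b_-(x)-b_-(z)\big)+\ell^2,\\
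d(z,x)^2&\le d(z,y)^2+2\ell\big(b_+(y)-b_+(z)\big)+\ell^2 .
\end{split}
\end{equation}
Their sum is $0\le-2\ell\,E(z,z)$. As $E\geq0$, both inequalities are equalities. The choice $(x,y)=(p,p_1^+)$ shows in addition that $E(z,z)=0$ for all $z$, so we may set $b=b_-=-b_+$.

Define the symmetric function
\[
w(z,x)=d(z,x)^2-\big(b(z)-b(x)\big)^2 .
\]
The condition $E(x,y)=0$ now means $b(y)-b(x)=d(x,y)$, and equality in \eqref{pair} becomes the Pythagorean theorem:
\begin{equation}\label{pyth}
d(x,y)=|b(x)-b(y)|\quad\Longrightarrow\quad w(z,x)=w(z,y)\ \text{ for all }z\in Y.
\end{equation}

By \eqref{rays}, for each $t\in\mathbb R$ and $x\in Y$ we can choose a point $F(t,x)\in b^{-1}(t)$ at distance $|t-b(x)|$ from $x$. By \eqref{pyth}, $w(\cdot,F(t,x))=w(\cdot,x)$. Let $N=b^{-1}(0)$ with the restricted metric. For $x,y\in N$ we obtain
\[
d\big(F(t,x),F(s,y)\big)^2=(t-s)^2+w(x,y)=(t-s)^2+d(x,y)^2 .
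\]
Thus $F:\mathbb R\times N\to Y$ preserves distances, and $F(0,p)=p$. It is also onto. Indeed, given $z\in Y$, the point $z'=F(b(z),F(0,z))$ satisfies $b(z')=b(z)$ and $w(z,z')=w(z,z)=0$, so $z'=z$. Finally, $N$ is a length space because the projection $Y\to N$ does not increase the length of curves.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The inequality always holds with $\Upsilon=r$ and $N$ a point. If $\Upsilon$ could not be chosen to tend to zero, there would be a sequence with $\epsilon_i,\delta_i,L_i^{-1}\to0$ whose balls $B_{r/4}(p_i)$ remain a definite Gromov-Hausdorff distance from all product balls of the stated form. By Proposition \ref{prop:limit}, a subsequence converges to such a ball. This is a contradiction.
\end{proof}

\begin{corollary}\label{cor:line}
Let $Y$ be a complete pointed Gromov-Hausdorff limit of complete $n$-manifolds satisfying \eqref{curv}, with $m$ fixed and $\delta_i\to0$. If $c$ is a line in $Y$, then $Y=\mathbb R\times N$ for a length space $N$, and $c$ is one of the lines $\mathbb R\times\{x\}$.
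\end{corollary}

\begin{proof}
Take $p_i\to c(0)$. Let $q^i_\pm$ correspond to $c(\pm2L_i)$, where $L_i\to\infty$ so slowly that the distortion of the approximations on balls of radius $3L_i$ tends to zero. Then Proposition \ref{prop:limit} applies, and $b(c(t))=t$.
\end{proof}

\section{Topological Consequences}\label{sec5}

Volume and a bound for $X$ now enter for the first time. Suppose that $|X|\le\mathcal C$ and $\delta\le1$. The first line of \eqref{index}, with $\varphi=t/s$, shows that a distance function $\rho$ satisfies $\Delta\rho\le(n-1)(\rho^{-1}+\rho)+2\mathcal C$ wherever it is smooth. Integration in polar coordinates gives
\begin{equation}\label{vol}
\Vol B_t(p)\le C(n,\mathcal C,t).
\end{equation}
As in \cite{Wei,Yun}, we use Anderson's finiteness argument \cite{Anderson} to fix the fundamental group along a sequence. We then apply the argument of Cheeger and Gromoll \cite{CG} to the limit.

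\begin{proof}[Proof of Theorem \ref{thm:abelian}]
Suppose that $M_i$ are counterexamples with $\delta_i\to0$. Let $\Gamma_i=\pi_1(M_i)$ act on the universal cover $(\tilde M_i,p_i)$. Counting translates of a fundamental domain and applying \eqref{vol} to $\tilde M_i$ gives
\begin{equation}\label{count}
\#\{\gamma\in\Gamma_i:d(p_i,\gamma p_i)<t\}\le C(n,\mathcal C,t+\mathcal D)/\mathcal V .
\end{equation}
The set $S_i=\{\gamma:d(p_i,\gamma p_i)<4\mathcal D\}$ generates $\Gamma_i$, and the relations of the form $\gamma\gamma'=\gamma''$ among its elements give a presentation \cite[Theorem I.8.10]{BH}. By \eqref{count} only finitely many such presentations occur. We may therefore assume that $(\Gamma_i,S_i)=(\Gamma,S)$ is independent of $i$.

Each $\gamma\in\Gamma$ moves $p_i$ a bounded distance. Along a subsequence, then, $(\tilde M_i,p_i)\to(Y,p)$ and the actions converge to an isometric action of $\Gamma$ on $Y$. This action is proper by \eqref{count}. To see that it is cocompact, let $y_i\to y\in Y$. Subdividing a geodesic from $p_i$ to $y_i$ into pieces of length at most $\mathcal D$ produces $\gamma_i$ of bounded word length with $d(y_i,\gamma_ip_i)\le\mathcal D$. Some $\gamma$ occurs infinitely often among the $\gamma_i$, and $d(y,\gamma p)\le\mathcal D$.

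Write $Y=\mathbb R^k\times Y_0$ with $k$ maximal, which is possible since $Y$ is proper. Then $Y_0$ contains no line. Otherwise, apply Corollary \ref{cor:line} to a line in $\{0\}\times Y_0$. The lines of the resulting splitting stay at bounded distance from this one, so they have constant $\mathbb R^k$ component. Hence $\{0\}\times Y_0$ is a union of such lines and splits off a further factor $\mathbb R$, contrary to maximality.

It follows that every line of $Y$ lies in a slice $\mathbb R^k\times\{y\}$. So $\Gamma$ permutes these slices and acts by product isometries. The space $Y_0$ is compact, since otherwise we could move the midpoints of longer and longer segments into a compact set and obtain a line. Thus $\Gamma$ acts properly and cocompactly on $\mathbb R^k$. By Bieberbach's theorem, a subgroup $\Gamma'$ of finite index acts by translations. The kernel of the action is finite, so $\Gamma'$ has finite commutator subgroup. Each of its finitely many generators therefore has a centralizer of finite index. The center of $\Gamma'$ is then an abelian subgroup of finite index in $\Gamma$, a contradiction.
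\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:horizon}]
In view of \eqref{horizon}, apply Theorem \ref{thm:abelian} with $m=2$ and $2\delta_1=(n-1)\delta_0$. The excluded connected sums have fundamental groups that contain a nonabelian free group.
\end{proof}

\appendix

\section{An Integral Estimate in the Split Direction}

In \cite[Theorem 6.2]{GKW} the splitting is supplemented by the statement that $X$ and $\Ric^m_X$ are small in the split direction, in an integral sense. We recover this here under the hypotheses of that paper. Like the cut-off argument given there, ours yields an interior estimate; to have it on $B_r(p)$, solve the Dirichlet problem on a ball twice as large. Constants $C$ now depend on $n,m,r,\mathcal C$, and $\Psi$ denotes positive quantities that tend to zero with $\epsilon,\delta,L^{-1}$ when these four parameters are fixed.

\begin{proposition}
In the setting of Theorem \ref{thm:main}, suppose that $\delta\le1$, $L>2r+1$, and $|X|+|\dv X|\le\mathcal C$. Let $\Omega$ be a smooth domain with $B_r(p)\subset\Omega\subset B_{2r}(p)$, and let $\Delta_Xh=0$ in $\Omega$ with $h=b_+$ on $\partial\Omega$. Then $|h-b_+|\le\Psi$ on $\Omega$, and $\int_{B_{r/2}(p)}J\,dV_g\le\Psi$, where
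\[
J=|\hess h|^2+\frac1m\langle X,\nabla h\rangle^2+\big(\Ric_X^m+(n-1)\delta g\big)(\nabla h,\nabla h).
\]
\end{proposition}

\begin{proof}
On $\Omega$ we have $|b_++b_-|\le\Psi$ by Proposition \ref{prop:limit}, and $\Delta_Xb_\pm\le\Psi$ by Lemma \ref{lem:support}(ii). Let $\psi$ be the Gaussian in \eqref{gauss}, with $a=1$ and center at distance $2r+1$ from $p$. Then $\Delta_X\psi\ge1/C$ on $\Omega$, so the functions $b_\pm\mp h-2C\Psi\psi$ have no interior minimum. Their boundary values now give $|h-b_+|\le\Psi$.

Upper bounds for the Laplacian of a distance function also hold weakly. If $v\ge0$ is Lipschitz and $\Delta_Xv\ge-f$ weakly, then testing against $v$ times the square of a Lipschitz cut-off gives Caccioppoli's inequality
\[
\int_{B_s}|\nabla v|^2\le C(s,t,\mathcal C)\int_{B_t}(v^2+f^2),\qquad s<t,
\]
where all balls are centered at $p$. With $v=h-b_++\Psi$ and \eqref{vol}, this yields $\int_{B_{7r/8}}|\nabla h-\nabla b_+|^2\le\Psi$.

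The Bochner formula reads
\begin{equation}\label{bochner}
\tfrac12\Delta_X|\nabla h|^2=J-(n-1)\delta|\nabla h|^2 .
\end{equation}
By Kato's inequality, $v=(|\nabla h|-1)_+$ therefore satisfies $\Delta_Xv\ge-(n-1)\delta|\nabla h|$ weakly. Since $v\le|\nabla h-\nabla b_+|$ almost everywhere, Caccioppoli's inequality gives $\int_{B_{3r/4}}(v^2+|\nabla v|^2)\le\Psi$. Write $|\nabla h|^2-1=P-Q$, with $P=v^2+2v$ and $Q=(1-|\nabla h|^2)_+\le2|\nabla h-\nabla b_+|$. Then
\[
\int_{B_{3r/4}}\big(|\nabla P|+P+Q\big)\le\Psi .
\]
Finally, let $\phi$ be a smooth nonincreasing function of $d(p,\cdot)$, equal to $1$ on $B_{r/2}$ and supported in $B_{3r/4}$. Lemma \ref{lem:support}(ii) and $|X|\le\mathcal C$ give $\Delta\phi\ge-C$ weakly. As $Q\ge0$,
\begin{align*}
\int\phi\,\Delta_X|\nabla h|^2
&=\int\big[-\langle\nabla\phi,\nabla P\rangle+\langle\nabla\phi,\nabla Q\rangle+(P-Q)\dv(\phi X)\big]\\
&\le C\int_{B_{3r/4}}\big(|\nabla P|+P+Q\big)\le\Psi .
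\end{align*}
The estimate for $J$ follows from \eqref{bochner}.
\end{proof}

\end{document}
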